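\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Mean field dependent dynamics: a short proof]
{A short existence proof for Bellman systems with mean field dependent dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic games; Bellman system; mean field equation;
critical growth; weak solution}
\subjclass[2020]{35K55, 35Q89, 35B45}

\begin{document}

\begin{abstract}
We give a short and complete proof of the a~priori estimate and of the
existence theorem of Bensoussan, Bul\'{\i}\v{c}ek and Frehse for parabolic
Bellman systems with mean field dependent dynamics. The integral estimates
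come from one identity, the value functions are bounded by Duhamel's formula,
and one convex test function gives the strong convergence of the gradients.
Two examples show that the original statement needs a correction in high
dimensions and for one endpoint exponent. We prove it in all the remaining
cases, under a weaker restriction on the growth exponents.
\end{abstract}

\maketitle

\section{Introduction}

A mean field game in the sense of Lasry and Lions \cite{LL} leads to one
backward Bellman equation coupled with one forward Fokker--Planck equation.
Weak solutions of such problems were studied in \cite{Po} and, with
congestion, in \cite{AP}. When $N$ players act on the same density $m$, the
Bellman equation becomes a system with quadratic growth in the gradient.
Bensoussan, Breit and Frehse \cite{BBrF} solved it when only the pay offs
depend on $m$. Bensoussan, Bul\'{\i}\v{c}ek and Frehse \cite{BBF} allowed the
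dynamics to depend on $m$ as well, and their two main theorems are the subject
of this paper.

The estimate in \cite{BBF} combines a gradient bound for an auxiliary heat
equation, a maximum principle and parabolic interpolation. Compactness is then
obtained from the theory of equations with measure data and from the
renormalized sub- and supersolutions of \cite{BBF12}. The approximating
problem is only indicated there.

We simplify this in three places. First, the maximum principle is reduced to
one application of Duhamel's formula, and it needs only a bound for $m$ in
$L^\infty(0,T;L^p)$. For slow growth, conservation of mass is already enough.
Second, all integral estimates are instances of one formula for the derivative
of $\int\psi(m)\Phi(u)$. This formula survives when the nonlinearities are
multiplied by a common cut-off factor, so the approximating problem comes at no
extra cost. Third, one convex test function shows that the gradients converge
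strongly in $L^2$. Neither measure data nor sub- and supersolutions are needed
in the limit passage.

Several ingredients are borrowed. The directions $a_\ell$ in Lemma~\ref{L1},
the testing of the mean field equation by a power of $1+m$, and its pairing
with the Bellman system are from \cite{BBF}; the pairing goes back to
\cite{LL}. One-sided bounds along positively spanning directions also appear in
the work of Xing and \v{Z}itkovi\'c \cite{XZ}, and our test function is a
Lyapunov function in their sense. Exponential test functions for Bellman
systems are classical, see \cite{BF}. Lemma~\ref{Lu} is a variant of
Khas'minskii's lemma \cite{Kh}, and the iteration over levels in
Section~\ref{Sinf} is in the manner of De Giorgi. The time regularization in
Section~\ref{Sid} is due to Landes \cite{La}; it was applied to scalar
equations with critical growth in \cite{LM}.

\section{Formulation of the system}

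\subsection{The full system}
Let $\Omega=\R^d/\mathbb{Z}^d$ and $Q=(0,T)\times\Omega$. The unknowns are a
density $m\ge0$, value functions $u=(u^1,\dots,u^N)$ and controls
$v=(v^1,\dots,v^N)$ with $v^i\in\R^M$. The pay offs $f=(f^1,\dots,f^N)$ and the
drift $g\in\R^d$ are given functions of $(t,x,m,v)$. We suppress $(t,x)$, and
the subscripts $m$, $v$, $v^i$ denote partial derivatives. For a matrix $P$
with rows $P^1,\dots,P^N\in\R^d$ put
\[
F^i:=f^i+mf^i_m,\qquad L^i(m,v,P):=F^i+P^i\cdot(g+mg_m).
\]
The system is
\begin{align}
\partial_tm-\Delta m+\diver(mg)&=0, & m(0)&=m_0,\label{eqm}\\
-\partial_tu-\Delta u&=L(m,v,\nabla u), & u(T)&=u_T,\label{equ}\\
f^i_{v^i}+\nabla u^i\cdot g_{v^i}&=0, & i&=1,\dots,N.\label{eqv}
\end{align}
It is derived in \cite{BBF} as a necessary condition for a Nash point of the
functionals $\int_Qmf^i+\int_\Omega u^i_Tm(T)$.

We call a solution \emph{regular} if $m,v,u,\nabla u$ are bounded and $m,u$
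belong to $L^2(0,T;W^{1,2})\cap W^{1,2}(0,T;(W^{1,2})^*)$. A \emph{weak
solution} is a measurable triple with $0\le m\in L^1(0,T;W^{1,1})$,
$u\in L^\infty(Q)\cap L^2(0,T;W^{1,2})$ and $mg,L\in L^1(Q)$, which satisfies
\eqref{eqv} almost everywhere and
\begin{equation}\label{weak}
\begin{aligned}
\int_Q\big(-m\,\partial_t\varphi+(\nabla m-mg)\cdot\nabla\varphi\big)
 &=\int_\Omega m_0\varphi(0) &&\text{if }\varphi(T)=0,\\
\int_Q\big(u^i\partial_t\varphi+\nabla u^i\cdot\nabla\varphi-L^i\varphi\big)
 &=\int_\Omega u^i_T\varphi(T) &&\text{if }\varphi(0)=0,
\end{aligned}
\end{equation}
for smooth $\varphi$. Then $\partial_tm,\partial_tu\in
L^1(0,T;(W^{1,\infty})^*)$, and the equations hold in duality for almost every
$t$, which is the form used in \cite{BBF}.

\subsection{Structural assumptions on $f$ and $g$}
Fix $r,s,s_0\ge0$ with $r\ge2s$, numbers $\alpha,\delta\in[0,1)$ and
$K,C_0,C_1>0$. Throughout,
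\[
\rho:=1+m,\qquad h:=\rho^{2s_0},\qquad \sigma:=r-2s+1\ge1,\qquad
\kappa:=\frac1{d+2}.
\]
We assume that $f,f_v,F$ are Carath\'eodory functions and that $f^i$ is convex
in $v^i$. With $S:=h+|v|^{1+\alpha}$, we require
\begin{gather}
|F|\le K(\rho^r|v|^2+h),\qquad |f_v|\le K(\rho^r|v|+h^{1/2}),\label{A1}\\
F^i\le K(\max\{f^i,0\}+S),\qquad f^i|_{v^i=0}\le KS,\label{A2}\\
\sum_iF^i\ge C_0\rho^r|v|^2-Kh,\label{A3}\\
C_0\rho^r|v^i|^2\le f^i_{v^i}\cdot v^i+KS.\label{A4}
\end{gather}
The drift has the form
\[
g=g_1+b_0(m),\qquad g_1:=b_1(m)\sum_jA^j(t,x)v^j .
\]
Here $b_0\in\R^d$ and $b_1\in\R$ are $C^1$ functions of $m$ alone, the $A^j$
are measurable $d\times M$ matrices, and
\begin{gather}
|A^j|\le K,\qquad |zA^j|\le C_1|zA^i|\quad\text{for all }z\in\R^d
\text{ and all }i,j,\label{A5}\\
\begin{gathered}
|b_1|\le K\rho^s,\qquad |b_0|+m|b_0'|\le Kh^{1/2},\\
m|g_m|\le K(\rho^s|v|+h^{1/2}),
\end{gathered}\label{A6}\\
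C_1\sqrt N\,\frac{m|b_1'|}{|b_1|}\,|v|\sum_i|f^i_{v^i}|
\le\delta\sum_iF^i+Kh.\label{A7}
\end{gather}
The quotient in \eqref{A7} is understood to be finite, with $0/0=0$. Relation
\eqref{eqv} now reads
\begin{equation}\label{fb}
f^i_{v^i}(m,v)+b_1(m)P^iA^i=0,\qquad i=1,\dots,N,
\end{equation}
with $P=\nabla u$. For the existence theorem we also assume that
\begin{equation}\label{mon}
v\mapsto(f^1_{v^1},\dots,f^N_{v^N})\ \text{ is strictly monotone.}
\end{equation}

After a change of $K$ and $C_0$, all these conditions follow from those in
\cite[Section 2.2]{BBF}. The factor $\delta$ in \eqref{A7} is announced there
and used in the proof, although it is missing from the displayed formula. We do
not need the hypothesis on $b_0''$ made in \cite{BBF}.

\subsection{Two examples}
Fix, for the whole paper, a smooth nondecreasing function $\zeta$ with
$\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Take
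\[
A^j=0,\quad b_0=0,\quad b_1=1,\quad f^i=\rho^r|v^i|^2+\zeta(m)m^{2s_0},
\quad u_T=0 .
\]
These data satisfy all the structural assumptions, also in the form given in
\cite{BBF}. Here \eqref{fb} forces $v=0$. By uniqueness for the heat equation,
\[
m(t)=e^{t\Delta}m_0,\qquad
u^i(\tau)=\int_\tau^Te^{(t-\tau)\Delta}F^i(m(t),0)\,dt ,
\]
where $F^i\ge0$, and $F^i\ge m^{2s_0}$ for $m\ge2$.

\begin{Example}\label{E1}
Let $d\ge3$ and $ds_0\ge\sigma$. Put
$m_0=(|x|^2\,|\log|x||)^{-1/(2s_0)}$ for $|x|<1/4$ and $m_0=0$ elsewhere. Then
$m_0\in L^\sigma$. For small $t$ and $0<t'\le t$, the heat kernel at time $t'$,
centred at any point of the ball $|x|\le\sqrt t$, gives this ball a mass at
least $c(d)>0$. Hence $m^{2s_0}\ge c/(t|\log t|)$ for $|x|\le\sqrt t$ and $t$
less than some small $t_0$. Using the same fact again,
\[
u^i(\tau,x)\ge c\int_\tau^{t_0}\frac{dt}{t|\log t|}
\qquad\text{for }|x|\le\sqrt\tau .
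\]
So $u$ is unbounded. Mollifying $m_0$ and applying Fatou's lemma shows that
regular solutions admit no bound for $\|u\|_\infty$ in terms of
$\|m_0\|_\sigma$ either.
\end{Example}

\begin{Example}\label{E2}
Let $\sigma=1$. We have
$\frac{d}{dt}\int_\Omega\rho\log\rho=-\int_\Omega\rho^{-1}|\nabla m|^2$, and
$m(T)$ is bounded in terms of $\|m_0\|_1$. Thus
$\int_Q\rho^{\sigma-2}|\nabla m|^2$ is finite only if $m_0\log(1+m_0)\in L^1$,
and it is not controlled by $\|m_0\|_\sigma$.
\end{Example}

\subsection{Statement of main results}
Our restriction on the exponents is
\begin{equation}\label{H}
s_0<\kappa\qquad\text{or}\qquad\max\{4s_0+1-2\kappa,\ ds_0\}<\sigma .
\end{equation}
The letters $C,c$ denote positive constants that depend only on $d,N,M,T$, on
the constants and exponents above, and on bounds for $\|u_T\|_\infty$ and
$\|m_0\|_\sigma$.

\begin{Theorem}\label{T1}
Assume \eqref{A1}--\eqref{A7} and \eqref{H}. Every regular solution of
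\eqref{eqm}--\eqref{eqv} satisfies
\begin{gather}
\sup_t\big(\|m(t)\|_\sigma+\|u(t)\|_\infty\big)
+\int_Q\big(\rho|\nabla u|^2+\rho^{r+1}|v|^2+\rho^{2s_0+1}\big)\le C,
\label{est1}\\
\int_Q\rho^{\sigma-2}|\nabla m|^2\le C.\label{est2}
\end{gather}
If $\sigma=1$, the constant in \eqref{est2} depends also on a bound for
$\int_\Omega m_0\log(1+m_0)$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume \eqref{A1}--\eqref{A7}, \eqref{mon} and \eqref{H}. For every
$u_T\in L^\infty$ and every nonnegative $m_0\in L^\sigma$ there is a weak
solution satisfying \eqref{est1}. It satisfies \eqref{est2} if $\sigma>1$ or
$m_0\log(1+m_0)\in L^1$.
\end{Theorem}

Let us compare this with Theorems 2.1 and 2.2 of \cite{BBF}; we refer to the
arXiv version. The hypothesis there is that the two numbers
\begin{equation}\label{old}
\frac{4(2s_0(d+2)-1)_+}{\sigma(d+2)-d-(2s_0-\sigma+1)_+(d+2)},\qquad
\frac{2s_0(d+2)}{\sigma(d+2)-d}
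\end{equation}
lie in $[0,1)$. It is printed with a minimum of the two, but the proof requires
both, as is said at the end of \cite[Section 4.3]{BBF}, and we read it in this
way.\footnote{With the minimum the statement fails already for $d=3$, $s_0=1$,
$\sigma=3$, by Example~\ref{E1}. We make no claim about that reading outside
\eqref{H}.}
If $s_0<\kappa$, then \eqref{H} holds. If $s_0\ge\kappa$, the condition on the
first number gives
\begin{equation}\label{cmp}
\sigma>8s_0+1-6\kappa\ge\max\big\{4s_0+1-2\kappa,\ \min\{d+4,8\}\,s_0\big\},
\end{equation}
where we used $1-6\kappa=(d-4)\kappa$. So the hypothesis of \cite{BBF} implies
\eqref{H} unless $ds_0\ge\sigma$. This exception occurs only for $d\ge9$, for
instance when $d=\sigma=9$ and $s_0=1$, and then the conclusion is false by
Example~\ref{E1}. The proviso for $\sigma=1$ is necessary by Example~\ref{E2}.
\emph{Thus Theorems \ref{T1} and \ref{T2} contain the theorems of \cite{BBF}
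for all exponents for which the latter are true.}

When $2s_0(d+2)\ge1$, the proof in \cite[Section 4.3]{BBF} uses the further
assumption $2ds_0<\sigma$, which is absent from the statements. Together with
\eqref{cmp}, it gives $(d+4)s_0<\sigma$ whenever $s_0\ge\kappa$. The whole
range reached by that proof is therefore covered by the short Cases 1 and 2 of
Section~\ref{Sinf}. Case 3 is needed only beyond it.

\section{Algebraic estimates for Lagrangians}

For $a\in\R^N$ we write $a\cdot P:=\sum_ia^iP^i\in\R^d$. We also put
\[
R^i:=L^i-P^i\cdot\big(g_1+(mb_0)'\big),\qquad
G:=\rho^{1-\sigma}|P|+h^{1/2}.
\]

\begin{Lemma}\label{L1}
There are vectors $a_0,\dots,a_N$ that span $\R^N$ and have sum zero, and a
constant $C_*>0$, such that \eqref{fb} implies
\begin{gather}
\rho^r|v|^2\le C(\rho^{1-\sigma}|P|^2+h),\label{vb}\\
a_\ell\cdot L\le C_*(|a_\ell\cdot P|^2+h),\qquad\ell=0,\dots,N,\label{one}\\
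\sum_iR^i\ge c\rho^r|v|^2-Ch,\qquad|R|\le C(\rho^r|v|^2+h),\label{Rb}\\
|g_1|\le CG,\qquad|L|\le C(G|P|+h)\le C(|P|^2+h).\label{Lb}
\end{gather}
\end{Lemma}

\begin{proof}
Let $y_i:=|f^i_{v^i}|=|b_1||P^iA^i|$. Convexity and \eqref{A2} give
$f^i\le KS+y_i|v^i|$. By \eqref{A4}, \eqref{A2} and Young's inequality,
\begin{equation}\label{yi}
\rho^r|v^i|^2\le C(\rho^{-r}y_i^2+S),\qquad F^i\le C(\rho^{-r}y_i^2+S).
\end{equation}
Since $y_i\le C\rho^s|P|$ and $\alpha<1$, summing the first inequality gives
\eqref{vb}.

For $0<\eps\le1/(2N)$ define the vectors $a_\ell$ by
\[
a_0\cdot\xi=-(1-N\eps)\sum_j\xi^j,\qquad
a_i\cdot\xi=\xi^i-\eps\sum_j\xi^j\quad(i\ge1).
\]
They span $\R^N$ and have sum zero. As $P^i=a_i\cdot P+\eps\sum_jP^j$,
assumptions \eqref{A5} and \eqref{A1} yield
\[
y_i\le C\rho^s|a_i\cdot P|+\eps C_1\sum_jy_j
\le C\rho^{r/2}|a_i\cdot P|+C\eps(\rho^r|v|+h^{1/2}).
\]
Insert this in \eqref{yi} and use \eqref{A3}. With $C$ independent of $\eps$,
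\[
a_i\cdot F\le C(|a_i\cdot P|^2+S)+(C\eps^2-C_0\eps)\rho^r|v|^2 .
\]
Fix $\eps$ so that the last coefficient is negative. Then
$a_\ell\cdot F\le C(|a_\ell\cdot P|^2+S)-c\rho^r|v|^2$ for all $\ell$, the case
$\ell=0$ being \eqref{A3}. Moreover,
\[
|a_\ell\cdot(L-F)|\le C|a_\ell\cdot P|(\rho^{r/2}|v|+h^{1/2})
\]
by \eqref{A6}, and Young's inequality gives \eqref{one}.

Next, $R^i-F^i=mb_1'\sum_jP^iA^jv^j$. By \eqref{A5} and \eqref{A7},
\[
\sum_i|R^i-F^i|\le C_1\sqrt N\,m|b_1'||v|\sum_i|P^iA^i|
\le\delta\sum_iF^i+Kh .
\]
So \eqref{Rb} follows from \eqref{A1} and \eqref{A3}. Finally,
$|g_1|\le C\rho^{(1-\sigma)/2}\rho^{r/2}|v|$, and \eqref{Lb} follows from
\eqref{vb} and \eqref{Rb}.
\end{proof}

For a function $\Phi$ on $\R^N$ we write
$D^2\Phi[P,P']:=\sum_{i,j}\partial_{ij}\Phi\;P^i\cdot P'^j$. Our test function is
\[
V(\xi):=\sum_{\ell=0}^N\big(e^{\lambda a_\ell\cdot\xi}-1\big),\qquad
\lambda:=4C_* .
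\]
It is convex, and $V(0)=0$, $DV(0)=0$. Hence $V\ge0$ and
$\xi\cdot DV(\xi)\ge0$.

\begin{Lemma}\label{LV}
Let \eqref{fb} hold, let $|\xi|\le B$ and $\chi\in[0,1]$. Then for every matrix
$P'$,
\[
D^2V(\xi)[P-P',P-P']-\chi\,DV(\xi)\cdot L
\ge c_B|P-P'|^2-C_B|\xi|(|P'|^2+h).
\]
\end{Lemma}

\begin{proof}
Put $w_\ell:=e^{\lambda a_\ell\cdot\xi}-\min_je^{\lambda a_j\cdot\xi}$, so that
$0\le w_\ell\le\min\{e^{\lambda a_\ell\cdot\xi},C_B|\xi|\}$. Since
$\sum_\ell a_\ell=0$, we have $DV(\xi)=\lambda\sum_\ell w_\ell a_\ell$. By
\eqref{one},
\begin{align*}
\chi\,DV(\xi)\cdot L
&\le\lambda C_*\sum_\ell w_\ell
\big(2|a_\ell\cdot(P-P')|^2+2|a_\ell\cdot P'|^2+h\big)\\
&\le\tfrac12D^2V(\xi)[P-P',P-P']+C_B|\xi|(|P'|^2+h).
\end{align*}
The form $D^2V(\xi)$ is uniformly positive for $|\xi|\le B$, because the
$a_\ell$ span $\R^N$.
\end{proof}

\section{Uniform a~priori estimates -- Proof of Theorem~\ref{T1}}\label{S4}

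With the approximation in mind, we prove the estimates for regular solutions of
the damped system
\begin{equation}\label{damp}
\begin{gathered}
\partial_tm-\Delta m+\diver J=0,\qquad-\partial_tu-\Delta u=\chi L,\\
J:=m\big(\chi g_1+\chi_0(m)b_0(m)\big),
\end{gathered}
\end{equation}
coupled with \eqref{eqv}. Here $\chi:Q\to[0,1]$ is measurable and
$\chi_0:[0,\infty)\to[0,1]$ is continuous. No constant will depend on them, and
Theorem~\ref{T1} is the case $\chi=\chi_0=1$. Mass is conserved, so
$\|\rho(t)\|_1\le C$. By \eqref{Lb}, $|J|\le C\rho G$.

Let $\psi=\psi(m)$ and $\Phi=\Phi(u)$ be $C^2$ functions. Test the first
equation by $\psi'\Phi$ and the second by $\psi D\Phi$. The chain rule in time
is justified by mollifying in $x$. The terms $\psi'\nabla m\cdot\nabla\Phi(u)$
cancel, and we obtain the basic identity
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\int_\Omega\psi\Phi
={}&\int_\Omega\psi\big(D^2\Phi[\nabla u,\nabla u]-\chi D\Phi\cdot L\big)\\
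&+\int_\Omega\psi'J\cdot\nabla\Phi(u)
+\int_\Omega\psi''\Phi\,(J-\nabla m)\cdot\nabla m .
\end{split}
\end{equation}
We shall estimate the finite quantities
\[
U:=1+\|u\|_{L^\infty(Q)},\quad H:=\int_Q\rho h,\quad
Y:=\int_Q\chi m\rho^r|v|^2,\quad Z:=\int_Qm|\nabla u|^2 .
\]

\subsection{Estimates for $m$}
If $\sigma>1$, put $p:=\sigma$. If $\sigma=1$, then \eqref{H} forces
$s_0<\kappa$, and we fix $p\in(1-\kappa,1)$ with $p+2\kappa>1+2s_0$. For
$k\ge0$ let $Q_k:=Q\cap\{\rho>k\}$ and
\[
E(k):=\sup_t\int_{\{\rho(t)>k\}}\rho^p
+\int_{Q_k}\big(\rho^{p-2}|\nabla m|^2+\rho^{p+2\kappa}\big),
\qquad E:=1+E(0).
\]

\begin{Lemma}\label{Lm}
We have $E\le C(1+Y)$. If $\sigma>1$, then for every $k>0$
\begin{equation}\label{Ek}
E(4k)\le C\Big(1+\int_{Q_k}\chi m\rho^r|v|^2\Big).
\end{equation}
If $\sigma=1$, then
$\int_Q\rho^{-1}|\nabla m|^2\le CY+2\int_\Omega(1+m_0)\log(1+m_0)$.
\end{Lemma}

\begin{proof}
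Use \eqref{id} with $\Phi=1$ and
$0\le\psi''\le\rho^{\sigma-2}\mathbf 1_{\{\rho>k\}}$. The term containing $b_0$
is the divergence of a function of $m$, so its integral vanishes. Since
$\rho^{\sigma-2}|mg_1|^2\le Cm\rho^r|v|^2$, Young's inequality gives
\begin{equation}\label{en}
\frac d{dt}\int_\Omega\psi+\frac12\int_\Omega\psi''|\nabla m|^2
\le C\int_{\{\rho(t)>k\}}\chi m\rho^r|v|^2 .
\end{equation}
By the mass bound and the H\"older and Sobolev inequalities,
\begin{equation}\label{sob}
\int_\Omega\rho^{2\kappa}w^2\le\|\rho\|_1^{2\kappa}\|w\|_{2(d+2)/d}^2
\le C\|w\|_{W^{1,2}}^2 .
\end{equation}

If $\sigma>1$, take $\psi=\int_0^\rho(\rho-y)y^{\sigma-2}\zeta(y/k)\,dy$. Then
$c\rho^\sigma\mathbf 1_{\{\rho>3k\}}\le\psi\le C\rho^\sigma$, and \eqref{en}
bounds the first two terms of $E(3k)$. Applying \eqref{sob} to
$w=(\rho^{\sigma/2}-(3k)^{\sigma/2})_+$ completes \eqref{Ek}. The choice
$k=1/8$ gives $E\le C(1+Y)$.

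If $\sigma=1$, take $k=0$, $\psi=-\rho^p$ and $w=\rho^{p/2}$, noting that
$\|\psi\|_1\le C$. For the last claim take $\psi=\rho\log\rho$.
\end{proof}

\begin{Lemma}\label{Ld}
We have $Z+UY\le CU^2H$.
\end{Lemma}

\begin{proof}
Use \eqref{id} with $\psi=m$ and $\Phi=|u|^2-\Lambda U\sum_iu^i$. Since
$D\Phi\cdot L=D\Phi\cdot R+(g_1+(mb_0)')\cdot\nabla\Phi(u)$, the terms with
$g_1$ cancel:
\[
\frac d{dt}\int_\Omega m\Phi=\int_\Omega m\Big(2|\nabla u|^2-\chi D\Phi\cdot R
+\big(\chi_0b_0-\chi(mb_0)'\big)\cdot\nabla\Phi(u)\Big).
\]
By \eqref{Rb}, a large constant $\Lambda$ gives
$-D\Phi\cdot R\ge U(\rho^r|v|^2-Ch)$. The last term in the bracket has modulus
at most $CUh^{1/2}|\nabla u|\le|\nabla u|^2+CU^2h$. Integrate in time, and use
$\int_\Omega m|\Phi|\le CU^2$ and $H\ge T$.
\end{proof}

By H\"older's inequality and the mass bound, $H\le CE^\theta$ with
$\theta:=2s_0/(p-1+2\kappa)$. Condition \eqref{H} gives $\theta<1$, and even
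$\theta<1/2$ if $s_0\ge\kappa$. The two lemmas yield
$E\le CUH\le CUE^\theta$, that is,
\begin{equation}\label{EU}
E\le CU^{1/(1-\theta)} .
\end{equation}

\subsection{Estimates for $u$}

\begin{Lemma}\label{Lu}
Let $q\ge1$, $q>d/2$, $\mu\ge0$ and $\Theta:=\sup_t\|(h(t)-\mu)_+\|_q$. Then
\[
U\le C(q)\big(1+\mu+\Theta^{2q/(2q-d)}\big).
\]
\end{Lemma}

\begin{proof}
For $\nu>0$ put $y:=\exp\big(C_*a_\ell\cdot u-(C_*^2\mu+\nu)(T-t)\big)$. By
\eqref{one},
\[
-\partial_ty-\Delta y+\nu y\le C_*^2(h-\mu)_+\,y .
\]
Duhamel's formula and the bound
$\|e^{t\Delta}\|_{L^q\to L^\infty}\le Ct^{-d/(2q)}$ for $t\le T$ give
\[
\|y\|_{L^\infty(Q)}\le C+C\Theta\,\nu^{\frac d{2q}-1}\|y\|_{L^\infty(Q)} .
\]
With $\nu=1+C'\Theta^{2q/(2q-d)}$ and $C'$ large, the last term is absorbed.
Hence $a_\ell\cdot u\le C(\mu+\nu)$ for every $\ell$. The $a_\ell$ have sum
zero, so these bounds are two-sided. They span $\R^N$, so $u$ is bounded in the
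same way.
\end{proof}

\subsection{Uniform $L^\infty$ bounds}\label{Sinf}
We show that $U\le C$.

\smallskip\noindent\emph{Case 1: $s_0<\kappa$.}
Apply Lemma~\ref{Lu} with $q=(d+2)/2$ and $\mu=0$. As $h^q\le\rho$, the mass
bound gives $\Theta\le C$, and so $U\le C$.

\smallskip
From now on $s_0\ge\kappa$. Then $p=\sigma>1$ and $\theta<1/2$, so that
$E\le CU^2$ and $H\le CU$. By \eqref{H}, the exponent $q:=\sigma/(2s_0)$ is
admissible in Lemma~\ref{Lu}, and $h^q=\rho^\sigma$.

\smallskip\noindent\emph{Case 2: $(d+4)s_0<\sigma$.}
With $\mu=0$ we have $\Theta^q\le E\le CU^2$. Hence
$U\le CU^{4s_0/(\sigma-ds_0)}$, and the exponent is less than one.

\smallskip\noindent\emph{Case 3: the rest of \eqref{H}.}
Here we first show that the part of $m$ above a suitable level is bounded in
$L^\sigma$ independently of $U$. Put $\gamma:=\sigma-1+2\kappa-2s_0$. Then
$2s_0<\gamma\le\sigma-1$, and for $k\ge1$
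\begin{equation}\label{gain}
\rho^{1-\sigma}\le k^{-\gamma},\qquad
\rho h\le k^{-\gamma}\rho^{\sigma+2\kappa}\qquad\text{on }Q_k .
\end{equation}
Let $W(k):=E(k)+\int_{Q_k}\rho^{2-\sigma}|\nabla u|^2$. By Lemma~\ref{Ld},
$W(2)\le E+2Z\le CU^3$. We claim that
\begin{equation}\label{it}
W(8k)\le C\big(1+\eta W(k)\big)\qquad\text{whenever }\eta:=Uk^{-\gamma}\le1 .
\end{equation}
Use \eqref{id} with $\Phi=|u|^2$ and $\psi=\rho^{2-\sigma}\zeta(\rho/k)$. This
function satisfies
$\psi+\rho|\psi'|+\rho^2|\psi''|\le C\rho^{2-\sigma}\mathbf 1_{\{\rho>k\}}$.
From $|J|\le C\rho G$ and $|L|\le C(G|\nabla u|+G^2)$ we get
\[
\int_{Q_{2k}}\rho^{2-\sigma}|\nabla u|^2
\le CU\int_{Q_k}\rho^{2-\sigma}G|\nabla u|+CX\le C\sqrt{XW(k)}+CX,
\]
where
\[
X:=U^2\sup_t\int_{\{\rho(t)>k\}}\rho^{2-\sigma}
+U^2\int_{Q_k}\rho^{2-\sigma}\big(G^2+\rho^{-2}|\nabla m|^2\big).
\]
Applying \eqref{gain} twice to each term gives $X\le C\eta^2W(k)$. Therefore
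$\int_{Q_{2k}}\rho^{2-\sigma}|\nabla u|^2\le C\eta W(k)$. By \eqref{Ek},
\eqref{vb} and \eqref{gain},
\[
E(8k)\le C+C\int_{Q_{2k}}\big(\rho^{2-\sigma}|\nabla u|^2+\rho h\big)
\le C\big(1+\eta W(k)\big),
\]
which proves \eqref{it}.

Fix $\beta\in(2s_0,\gamma)$ and an integer $l$ with $l(\gamma/\beta-1)\ge3$.
Let $k:=2U^{1/\beta}$. At this level and at all higher ones,
$\eta\le U^{1-\gamma/\beta}\le1$. After $l$ applications of \eqref{it},
\[
W(8^lk)\le C\big(1+U^{-3}W(2)\big)\le C .
\]
Lemma~\ref{Lu} with $\mu=(8^lk)^{2s_0}$ now has $\Theta^q\le W(8^lk)\le C$. It
gives $U\le CU^{2s_0/\beta}$, and so $U\le C$.

\subsection{Uniform estimates for $\nabla u$}
By \eqref{EU} and Lemma~\ref{Ld}, the quantities $E,H,Y,Z$ are now bounded.
Use \eqref{id} with $\psi=1$ and $\Phi=V$, and Lemma~\ref{LV} with $P'=0$. This
gives $\int_Q|\nabla u|^2\le C(1+H)$. Hence $\int_Q\rho|\nabla u|^2\le C$, and
then $\int_Q\rho^{r+1}|v|^2\le C$ by \eqref{vb}. The remaining parts of
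\eqref{est1} and \eqref{est2} follow from Lemma~\ref{Lm} and the mass bound.
\qed

\section{Existence of solution -- Proof of Theorem~\ref{T2}}

We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si}. Let
$X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact,
and let $1\le q<\infty$. A set that is bounded in $L^q(0,T;X_0)$, with time
derivatives bounded in $L^1(0,T;X_1)$, is relatively compact in $L^q(0,T;X)$.

\subsection{Approximation}
As a function of $v$, the left-hand side of \eqref{fb} is continuous and
strictly monotone. By \eqref{A4}, its scalar product with $v$ is positive for
large $|v|$. By Brouwer's theorem, \eqref{fb} therefore has exactly one
solution $v=\omega(t,x,m,P)$. Uniqueness and \eqref{vb} imply that $\omega$ is
continuous in $(m,P)$. It is measurable in $(t,x)$, since $\omega$ lies in a
given compact set exactly when the modulus of the left-hand side of \eqref{fb}
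has infimum zero over a countable dense subset of that set.

For $n\in\mathbb N$ consider \eqref{damp} with $v=\omega(m,\nabla u)$,
\[
\chi=\chi^n:=\frac n{n+|L|+m|g_1|},\qquad
\chi_0=\chi_0^n:=\frac n{n+m|b_0|},
\]
and the smooth data $m_0^n:=e^{\Delta/n}m_0$, $u_T^n:=e^{\Delta/n}u_T$. In the
nonlinearities we replace $m$ by $m_+$. Then $J$ and $\chi L$ are
\emph{bounded} Carath\'eodory functions of $(m,\nabla u)$.

Freeze $(m,u)$ in these two terms and solve the resulting heat equations. This
defines a map of $L^2(Q)\times L^2(0,T;W^{1,2})$ into itself, which is
continuous by dominated convergence. Its image is bounded in
$L^2(0,T;W^{1,2})\times L^2(0,T;W^{2,2})$, with time derivatives bounded in
$L^2(0,T;(W^{1,2})^*)$, so it is relatively compact. Schauder's theorem gives a
fixed point $(m^n,u^n)$.

The flux $J$ vanishes where $m^n\le0$, so testing by $\min\{m^n,0\}$ shows that
$m^n\ge0$. Duhamel's formula and
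$\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$ show that
$m^n,u^n,\nabla u^n$ are bounded. So is $v^n$, by \eqref{vb}. Thus we have a
regular solution of \eqref{damp}. Mollification does not increase the norms of
the data or the integral of $m_0\log(1+m_0)$. All estimates of
Section~\ref{S4} therefore hold uniformly in $n$.

\subsection{Limit $n\to\infty$}
A superscript $n$ denotes evaluation at the $n$-th solution. The sequence
$\rho^n$ is bounded in $L^{p+2\kappa}(Q)$, and
$p+2\kappa>\max\{1+2s_0,\,2-p\}$. We also have
\[
|\nabla m|=\rho^{1-p/2}\big(\rho^{p-2}|\nabla m|^2\big)^{1/2},\qquad
|J|\le C\rho^{1/2}\big(\rho|\nabla u|^2+\rho h\big)^{1/2}.
\]
By H\"older's inequality, $m^n,\nabla m^n,J^n,h^n$ are bounded in $L^q(Q)$ for
some $q>1$. By \eqref{Lb}, $L^n$ is bounded in $L^1(Q)$. Hence
$\partial_tm^n$ and $\partial_tu^n$ are bounded in
$L^1(0,T;(W^{1,\infty})^*)$. Along a subsequence,
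\begin{align*}
m^n&\to m&&\text{almost everywhere and weakly in }L^q(0,T;W^{1,q}),\\
u^n&\to u&&\text{almost everywhere and weakly in }L^2(0,T;W^{1,2}).
\end{align*}
Moreover, the $u^n$ are uniformly bounded and $h^n\to h$ in $L^1(Q)$.

\subsection{Identification of $L$}\label{Sid}
We claim that
\begin{equation}\label{strong}
\nabla u^n\to\nabla u\qquad\text{strongly in }L^2(Q).
\end{equation}
Take a smooth $\phi_T$ with $\|\phi_T\|_\infty\le\|u_T\|_\infty$. For $\nu>0$
let
\[
\phi(t):=e^{-\nu(T-t)}\phi_T+\int_t^T\nu e^{-\nu(\tau-t)}u(\tau)\,d\tau .
\]
Then $-\partial_t\phi=\nu(u-\phi)$ and $|\phi|\le C$. Also $\phi\to u$ in
$L^2(0,T;W^{1,2})$ as $\nu\to\infty$.

Put $\xi^n:=u^n-\phi$ and $\xi:=u-\phi$. Testing the equation for $u^n$ by
$DV(\xi^n)$ gives
\[
\frac d{dt}\int_\Omega V(\xi^n)=\int_\Omega
\Big(D^2V(\xi^n)[\nabla u^n,\nabla\xi^n]-\chi^nDV(\xi^n)\cdot L^n
+\nu\,\xi\cdot DV(\xi^n)\Big).
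\]
Integrate in time, use $V\ge0$, and apply Lemma~\ref{LV} with $P'=\nabla\phi$:
\begin{align*}
c\int_Q|\nabla\xi^n|^2\le{}&\int_\Omega V(u^n_T-\phi_T)
+C\int_Q|\xi^n|\big(|\nabla\phi|^2+h^n\big)\\
&-\int_QD^2V(\xi^n)[\nabla\phi,\nabla\xi^n]-\nu\int_Q\xi\cdot DV(\xi^n).
\end{align*}
Each term on the right converges as $n\to\infty$, because $\xi^n\to\xi$
boundedly almost everywhere and $\nabla\xi^n\rightharpoonup\nabla\xi$ in $L^2$.
The last term has a nonpositive limit, since $\xi\cdot DV(\xi)\ge0$. As
$u^n-u=\xi^n-\xi$, we obtain
\begin{align*}
\limsup_{n\to\infty}\int_Q|\nabla(u^n-u)|^2\le{}&C\int_\Omega V(u_T-\phi_T)\\
&+C\int_Q\Big(|\xi|\big(|\nabla\phi|^2+h\big)+|\nabla\phi||\nabla\xi|
+|\nabla\xi|^2\Big),
\end{align*}
with $C$ independent of $\nu$ and $\phi_T$. The last integral tends to zero as
$\nu\to\infty$. Indeed, $\xi$ stays bounded and tends to zero in
$L^2(0,T;W^{1,2})$, while $|\nabla\phi|^2$ converges in $L^1(Q)$. Letting then
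$\phi_T\to u_T$ in $L^1$ proves \eqref{strong}.

Along a further subsequence, $\nabla u^n\to\nabla u$ almost everywhere. Hence
$v^n\to v:=\omega(m,\nabla u)$, and \eqref{eqv} holds. It follows that
$\chi^n\to1$, $\chi^n_0(m^n)\to1$, $J^n\to mg$ and
$\chi^nL^n\to L(m,v,\nabla u)$ almost everywhere. The sequence $J^n$ is bounded
in $L^q(Q)$, and $L^n$ is uniformly integrable by \eqref{Lb} and
\eqref{strong}. By Vitali's theorem, the last two limits hold in $L^1(Q)$, and
we obtain \eqref{weak}. Estimates \eqref{est1} and \eqref{est2} pass to the
limit by Fatou's lemma and by weak lower semicontinuity, applied to
$\nabla(\rho^n)^{\sigma/2}$. \qed

\end{document}
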